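\documentclass[12pt,reqno]{amsart}

\usepackage{mathrsfs,amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Perturbations of free semicircular families: a short proof]
{A short proof of the Ma--Shi--Wang theorem on trace-class perturbations of free semicircular families}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Perturb the standard free semicircular family $\{s_j\}_{j\in\Lambda}$, $|\Lambda|\geqslant2$, by self-adjoint operators whose trace norms have finite sum $\gamma$.
Ma, Shi and Wang showed that the perturbed family generates the direct sum of $\mathcal L(\mathbb F_\Lambda)$, a properly infinite algebra, and an algebra acting on a finite-dimensional space, where the last two summands may vanish.
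We give a short proof of this theorem for an arbitrary index set.
The free group factor summand is obtained from $n$ linear equations in $n+1$ unknowns over a finite factor, one commutator formula, and an elementary Radon--Nikodym argument.
The proof also bounds the dimension of the finite-dimensional space by $\gamma/(|\Lambda|-1)$.
\end{abstract}

\maketitle

\section{Introduction}

The Kato--Rosenblum theorem \cite{Kato-57,Rosenblum-57} says that a self-adjoint trace-class perturbation does not change the absolutely continuous part of a self-adjoint operator, up to unitary equivalence.
Voiculescu \cite{Voiculescu-79,Voiculescu-81} found the analogue for commuting tuples, where a Lorentz ideal takes the place of the trace class.
Recently, Ma, Shi and Wang \cite{MSW-26} proved a stability theorem of this kind for free semicircular families.
The purpose of this paper is to give a simpler proof of their result.

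Fix a set $\Lambda$ with at least two elements, and write $\mathcal H=\mathcal F(\ell^2(\Lambda))$ for the full Fock space.
An orthonormal basis of $\mathcal H$ is given by the \emph{Fock words} $e_w$, where $w$ runs over the finite words in $\Lambda$; the empty word gives the vacuum vector $\Omega$.
The left and right creation operators and the standard free semicircular family are defined by
\begin{equation*}
    l_je_w=e_{jw},\qquad r_je_w=e_{wj},\qquad s_j=l_j+l_j^*\qquad(j\in\Lambda).
\end{equation*}
By \cite[Theorem~2.6.2]{VDN-92}, the algebra $\mathcal M=W^*(\{s_j\colon j\in\Lambda\})$ is isomorphic to the free group factor $\mathcal L(\mathbb F_\Lambda)$, and $\Omega$ is a cyclic and separating trace vector for $\mathcal M$.

The following is the main theorem of \cite{MSW-26} (Theorem~1.1 there), with the numerical bound in (iii) added.

\begin{theorem}\label{thm main}
For $j\in\Lambda$, let $S_j=s_j+K_j$, where the $K_j$ are self-adjoint trace-class operators with
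\begin{equation*}
    \gamma=\sum_{j\in\Lambda}\|K_j\|_1<\infty.
\end{equation*}
Then $\mathcal N=W^*(\{S_j\colon j\in\Lambda\})$ contains central projections $z_{\mathcal P},z_{\mathcal Q},z_{\mathcal D}$ with sum $I$ such that the corresponding summands $\mathcal P,\mathcal Q,\mathcal D$ have the following properties.
\begin{enumerate}
\item[(i)] There is an isomorphism $\theta\colon\mathcal P\to\mathcal M\cong\mathcal L(\mathbb F_\Lambda)$ with $\theta(z_{\mathcal P}S_j)=s_j$ for all $j\in\Lambda$. In particular, $z_{\mathcal P}\neq0$.
\item[(ii)] $\mathcal Q$ is zero or properly infinite.
\item[(iii)] If $\Lambda$ is finite, then $\dim(z_{\mathcal D}\mathcal H)\leqslant\gamma/(|\Lambda|-1)$. If $\Lambda$ is infinite, then $\mathcal D=0$.
\end{enumerate}
\end{theorem}

Halmos \cite{Halmos-68} showed that the irreducible operators on a separable Hilbert space are dense in the operator norm.
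Whether they are dense in the trace norm remained open for a long time; see \cite{FJMSSW-25} for the history and for a reduction to type $\mathrm{II}_1$ factors.
Ma, Shi and Wang used Theorem~\ref{thm main} to show that they are not (Corollary~\ref{cor irreducible} below).

The only earlier proof of Theorem~\ref{thm main} that we know is the original one, and we keep its outline.
One looks for a nonzero operator $Y$ with $S_jY=Ys_j$ for all $j$, finds such operators for finite-rank perturbations by counting dimensions, and takes a weak limit.
The difficulty is to keep the limit from being zero.
In \cite{MSW-26} this requires a functional on the whole commutant of $\{s_j\}$ modulo the trace class, modelled on a trace pairing of Voiculescu, which is shown to be tracial by truncating unbounded affiliated operators \cite[Proposition~2.3]{MSW-26}.
The approximate solutions are then normalized through their graphs in an infinite amplification, and a series of estimates controls the support of the limit \cite[Lemmas~4.3 and~4.4]{MSW-26}.

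Our proof needs none of these constructions.
For each finite truncation of $\{K_j\}$ there is an isometric solution $V_n$, and a single commutator formula gives
\begin{equation}\label{equ intro}
    \|x\Omega\|^2\leqslant\sum_{k=1}^\infty\|xV_n^*\xi_k\|^2\qquad(x\in\mathcal M'),
\end{equation}
where the square-summable sequence $(\xi_k)$ does not depend on $n$.
The main new point is that \eqref{equ intro} already prevents the limit from vanishing.
It produces contractive solutions $Y_{n,k}\in V_n\mathcal M'$ satisfying the \emph{linear} normalization $\sum_k\langle\xi_k,Y_{n,k}\Omega\rangle=1$, and this normalization passes to weak limits.
The trace formula behind \eqref{equ intro} is due to Ma, Shi and Wang, who derive it from their tracial functional and use it for an upper bound on multiplicity \cite[proof of Lemma~5.1]{MSW-26}.
We need it only in the finite-rank case, where we prove it directly.

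The treatment of $\mathcal D$ is also shorter.
Taking the trace of a commutator replaces both the use of central states and nonamenability in \cite[Section~3]{MSW-26} and the separate argument for infinite $\Lambda$.

Section~\ref{sec pre} lists the classical facts that we use; no result of \cite{MSW-26} is assumed.
Section~\ref{sec central} reduces Theorem~\ref{thm main} to the existence of $Y$, and Section~\ref{sec trace-class} constructs $Y$ and completes the proof.
Section~\ref{sec dimension} is a supplement.
It shows that the same construction gives the bound $\dim_{\mathcal P}(z_{\mathcal P}\mathcal H)\geqslant1$ of \cite[Theorem~1.2]{MSW-26}.
We do not revisit the other assertions of that second theorem.

\section{Preliminaries}
\label{sec pre}

We use the basic theory of projections and traces in von Neumann algebras as presented in \cite{KR-86}.
Inner products are linear in the first variable, and $\Tr$ is the usual trace on $\mathcal B(\mathcal H)$.

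\subsection{The commutant and the creation operators}

Let $\tau$ and $\tau'$ be the restrictions of the vacuum state to $\mathcal M$ and $\mathcal M'$; they are the traces of these two $\mathrm{II}_1$ factors.
Let $J$ be the canonical conjugation, so that $J\mathcal MJ=\mathcal M'$ and $Jx\Omega=x^*\Omega$ for $x\in\mathcal M\cup\mathcal M'$.

Let $\mathcal R$ be the unital $*$-algebra generated by all $r_j$, and let $\mathcal R_0\subseteq\mathcal R$ be the unital $*$-algebra generated by all $r_j+r_j^*$; no closures are taken.
Then $\mathcal R_0$ is weak-operator dense in $\mathcal M'$ \cite[Remark~2.6.7]{VDN-92}.
If $\mathcal H_0$ denotes the linear span of the Fock words, then induction on word length gives
\begin{equation}\label{equ H0}
    \mathcal R_0\Omega=\mathcal R\Omega=\mathcal H_0.
\end{equation}
Write $P_\Omega$ for the projection onto $\mathbb C\Omega$.
On Fock words one checks that $[l_j,r_i]=0$ and $[l_j^*,r_i]=\delta_{ij}P_\Omega$, and that
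\begin{equation}\label{equ relations}
    [s_j,r_i]=\delta_{ij}P_\Omega,\qquad
    [s_j,l_j]=I-l_jl_j^*,\qquad
    \sum_{j\in\Lambda}l_jl_j^*=I-P_\Omega,
\end{equation}
with strong convergence in the last sum.
In particular, for $X\in\mathcal R$ the commutators $[l_j,X]$ and $[l_j^*,X]$ have finite rank, and they vanish for all but finitely many $j$.

\subsection{Uniqueness of the trace}
\label{subsec unique}

The following is a special case of \cite[Theorem~2]{Dykema-99}; see also Avitzour's earlier work \cite{Avitzour-82}.
\emph{Suppose that a unital $C^*$-algebra with a faithful tracial state is generated by two free unital $C^*$-subalgebras $\mathcal A_1\cong C(X)$ and $\mathcal A_2\neq\mathbb C$, and that the state is given on $\mathcal A_1$ by an atomless measure. Then the algebra has no other tracial state.}

The $s_j$ are free and the semicircle law is atomless.
Taking $\mathcal A_1$ to be generated by one of the $s_j$ and $\mathcal A_2$ by the others, we see that $\tau$ is the only tracial state on the unital $C^*$-algebra $\mathcal A$ generated by $\{s_j\}_{j\in\Lambda}$.

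\subsection{Intertwiners}

For a family $\{K_j\}_{j\in\Lambda}$ as in Theorem~\ref{thm main}, put
\begin{equation*}
    \partial_jX=S_jX-Xs_j=[s_j,X]+K_jX\qquad(X\in\mathcal B(\mathcal H)).
\end{equation*}
We call $Y\in\mathcal B(\mathcal H)$ an \emph{intertwiner} if $\partial_jY=0$ for every $j$.
In that case $Y^*Y\in\mathcal M'$, $YY^*\in\mathcal N'$, and $Yx$ is an intertwiner for each $x\in\mathcal M'$.
The partial isometry $V$ in the polar decomposition $Y=V|Y|$ is also an intertwiner, being the strong limit of $Y(|Y|+\varepsilon)^{-1}$ as $\varepsilon\downarrow0$.

\section{The central decomposition}
\label{sec central}

We keep the notation of Theorem~\ref{thm main}.
We first bound the finite-dimensional reducing subspaces of $\mathcal N$.

\begin{lemma}\label{lem rank}
Let $e\in\mathcal N'$ be a finite-rank projection.
Then $(|F|-1)\Tr(e)\leqslant\gamma$ for every finite set $F\subseteq\Lambda$.
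\end{lemma}

\begin{proof}
Since $e$ commutes with $S_j$, \eqref{equ relations} gives
\begin{equation*}
    0=\Tr(e[S_j,l_j])=\Tr(e)-\Tr(el_jl_j^*)+\Tr([e,K_j]l_j).
\end{equation*}
The last term has modulus at most $\|[e-\frac12I,K_j]\|_1\leqslant\|K_j\|_1$.
Now sum over $j\in F$ and use $\sum_{j\in F}l_jl_j^*\leqslant I$.
\end{proof}

In the next proposition, the Calkin algebra and the uniqueness of the trace play the same role as in \cite[Section~3]{MSW-26}.

\begin{proposition}\label{prop reduction}
If there is a nonzero intertwiner, then the conclusions of Theorem~\ref{thm main} hold.
\end{proposition}

\begin{proof}
By polar decomposition, some nonzero partial isometry $V$ is an intertwiner.
Let $p=V^*V\in\mathcal M'$.
Since $VV^*\in\mathcal N'$, the map $X\mapsto V^*XV$ is a normal $*$-homomorphism on $\mathcal N$.
It sends $S_j$ to $s_jp$, so its range is $\mathcal Mp$.
As $\mathcal M$ is a factor, $x\mapsto xp$ is an isomorphism of $\mathcal M$ onto $\mathcal Mp$.
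We thus obtain a surjective normal $*$-homomorphism $\theta\colon\mathcal N\to\mathcal M$ with $\theta(S_j)=s_j$.
Define the central projection $z_{\mathcal P}$ by $\ker\theta=(I-z_{\mathcal P})\mathcal N$.
Then (i) holds.

Let $z_f\geqslant z_{\mathcal P}$ be the largest finite central projection of $\mathcal N$, and put $z_{\mathcal Q}=I-z_f$ and $z_{\mathcal D}=z_f-z_{\mathcal P}$.
Then (ii) holds, and (iii) will follow from Lemma~\ref{lem rank} once we know that $z_{\mathcal D}$ has finite rank.

By Lemma~\ref{lem rank}, among the finite-rank central projections below $z_{\mathcal D}$ there is one of maximal rank, say $e$.
Suppose that $w=z_{\mathcal D}-e\neq0$.
If $w\mathcal N$ contained a nonzero compact operator, it would contain a minimal projection $q$ of finite rank.
Because $w\mathcal N$ is finite, the central support of $q$ would be a finite sum of projections equivalent to $q$.
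It would then have finite rank, contrary to the maximality of $e$.
Hence the Calkin map $\pi$ is isometric on $w\mathcal N$.
For a noncommutative polynomial $f$, the difference $f(S)-f(s)$ is compact, and so
\begin{equation*}
    \|wf(S)\|=\|\pi(wf(S))\|=\|\pi(wf(s))\|\leqslant\|f(s)\|.
\end{equation*}
Choose a normal tracial state $\sigma$ on $\mathcal N$ with $\sigma(w)=1$.
By the last inequality, $f(s)\mapsto\sigma(f(S))$ extends to a tracial state on $\mathcal A$, which equals $\tau$ by Section~\ref{subsec unique}.
Thus the normal states $\sigma$ and $\tau\circ\theta$ agree on polynomials in the $S_j$, and therefore on $\mathcal N$.
This is impossible, since $\theta(w)=0$.
Hence $z_{\mathcal D}=e$.
\end{proof}

\section{Construction of an intertwiner}
\label{sec trace-class}

To a family $\{K_j\}_{j\in\Lambda}$ as in Theorem~\ref{thm main} we attach the trace-class operator
\begin{equation}\label{equ G}
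    G=P_\Omega+\sum_{j\in\Lambda}[K_j,l_j].
\end{equation}
We call the family \emph{finitely supported} if $\langle K_je_v,e_w\rangle\neq0$ for only finitely many triples $(j,v,w)$.
We treat such families first.

\subsection{Finitely supported perturbations}

The form of $Y$ and the dimension count in the next lemma are adapted from \cite[Lemma~4.2]{MSW-26}.
For injectivity, compare the rank-one case in \cite[Lemma~5.3]{MSW-26}.

\begin{lemma}\label{lem finite}
A finitely supported family has an injective intertwiner of the form
\begin{equation}\label{equ Y}
    Y=\sum_{k=0}^nT_kA_k,\qquad T_k\in\mathcal R,\quad A_k\in\mathcal M'.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{equ H0}, there are $a_m,b_m\in\mathcal R_0$ and $i(m)\in\Lambda$, for $1\leqslant m\leqslant n$, such that
\begin{equation*}
    K_j=\sum_{i(m)=j}a_mP_\Omega b_m\qquad(j\in\Lambda).
\end{equation*}
Take $T_0=I$ and $T_m=a_mr_{i(m)}$ in \eqref{equ Y}.
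For any choice of $A_k\in\mathcal M'$, the first relation in \eqref{equ relations} gives
\begin{equation*}
    \partial_jY=[s_j,Y]+K_jY=\sum_{i(m)=j}a_mP_\Omega(A_m+b_mY).
\end{equation*}
So $Y$ is an intertwiner provided that
\begin{equation}\label{equ condition}
    P_\Omega(A_m+b_mY)=0\qquad(1\leqslant m\leqslant n).
\end{equation}
By \eqref{equ H0} again, there are $c_{mk}\in\mathcal R_0$ with $(b_mT_k)^*\Omega=c_{mk}^*\Omega$, that is, $P_\Omega b_mT_k=P_\Omega c_{mk}$.
Hence \eqref{equ condition} holds whenever
\begin{equation*}
    A_m+\sum_{k=0}^nc_{mk}A_k=0\qquad(1\leqslant m\leqslant n).
\end{equation*}
These are $n$ linear equations in $n+1$ unknowns over $\mathcal M'$.
The kernel projection of the coefficient matrix therefore has trace at least $1$ in the factor $M_{n+1}(\mathcal M')$, where the identity is given trace $n+1$.
By comparison of projections, there is a solution with $\sum_{k=0}^nA_k^*A_k=I$.

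For this solution, let $q\in\mathcal M'$ be the kernel projection of $Y$.
For $m\geqslant1$, \eqref{equ condition} gives $P_\Omega A_mq=0$, and so $A_mq=0$ because $\Omega$ is separating for $\mathcal M'$.
Then $A_0q=Yq=0$ as well, and $q=\sum_kA_k^*A_kq=0$.
\end{proof}

\subsection{A trace formula}

We next recover the trace of $\mathcal M'$ from $G$ and the polar part of $Y$.

\begin{lemma}\label{lem trace}
A finitely supported family has an isometric intertwiner $V$ such that
\begin{equation}\label{equ trace}
    \Tr(GVxV^*)=\tau'(x)\qquad(x\in\mathcal M').
\end{equation}
\end{lemma}

\begin{proof}
For every $X\in\mathcal B(\mathcal H)$, the Leibniz rule and \eqref{equ relations} give
\begin{align*}
    \partial_j[l_j,X]
    &=[S_j,l_j]X-X[s_j,l_j]+[l_j,\partial_jX]\\
    &=[K_j,l_j]X-[l_jl_j^*,X]+[l_j,\partial_jX].
\end{align*}
Let $X\in\mathcal R$.
Then each term in the last line vanishes for all but finitely many $j$.
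Summing over $j$ and using $\sum_jl_jl_j^*=I-P_\Omega$, we obtain
\begin{equation}\label{equ commutator}
    \sum_j\partial_j[l_j,X]=GX-XP_\Omega+\sum_j[l_j,\partial_jX].
\end{equation}
Let $Z$ be the adjoint of an intertwiner, so that $ZS_j=s_jZ$.
For every finite-rank operator $T$ we have $\Tr(Z\,\partial_jT)=\Tr([s_j,ZT])=0$.
Since $[l_j,X]$ has finite rank, \eqref{equ commutator} yields
\begin{equation}\label{equ paired}
    \Tr(ZGX)-\langle ZX\Omega,\Omega\rangle+\sum_j\Tr(Z[l_j,\partial_jX])=0.
\end{equation}

Now let $Y=\sum_kT_kA_k$ be given by Lemma~\ref{lem finite}, and consider $X=\sum_kT_kB_k$ with $B_k\in\mathcal M'$.
Then $\partial_jX=\sum_k(\partial_jT_k)B_k$.
The operators $G$ and $\partial_jT_k$ have finite rank, and only finitely many of them are nonzero.
Thus the left side of \eqref{equ paired} is a weak-operator continuous function of $(B_0,\ldots,B_n)$.
It vanishes when all $B_k$ lie in the dense subalgebra $\mathcal R_0$, so it vanishes for $X=Y$.
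As $\partial_jY=0$, this means that
\begin{equation*}
    \Tr(ZGY)=\langle ZY\Omega,\Omega\rangle.
\end{equation*}

Write $Y=V|Y|$; the intertwiner $V$ is an isometry because $Y$ is injective.
Taking $Z=xV^*$ with $x\in\mathcal M'$, we find
\begin{equation*}
    \Tr(GV|Y|xV^*)=\tau'(x|Y|)=\tau'(|Y|x).
\end{equation*}
Replace $x$ by $(|Y|+\varepsilon)^{-1}x$.
The contractions $|Y|(|Y|+\varepsilon)^{-1}$ tend strongly to $I$ as $\varepsilon\downarrow0$, and \eqref{equ trace} follows.
\end{proof}

\subsection{Passing to the limit}

Let $\mathscr H=\bigoplus_{k\geqslant1}\mathcal H$, and write $\widehat x$ for the diagonal action of an operator $x$ on $\mathscr H$.
The contraction $C_n$ below is the usual one from the Radon--Nikodym lemma for dominated positive functionals.
The limiting step is in the spirit of the upper semicontinuity of Uhlmann's transition probability, a notion introduced in \cite{Uhlmann-76}, but uses no result about it.

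\begin{proposition}\label{prop intertwiner}
Every family $\{K_j\}_{j\in\Lambda}$ as in Theorem~\ref{thm main} has a nonzero intertwiner.
\end{proposition}

\begin{proof}
Discard all but finitely many $K_j$, and compress the others to the span of finitely many Fock words.
In this way we obtain finitely supported self-adjoint families $\{K_{j,n}\}_{j\in\Lambda}$ with
\begin{equation*}
    \sum_{j\in\Lambda}\|K_{j,n}-K_j\|_1\leqslant2^{-n}\qquad(n\geqslant1).
\end{equation*}
Let $G_n$ and $V_n$ be attached to the $n$-th family by \eqref{equ G} and Lemma~\ref{lem trace}.
Since $\|G_n-G\|_1\leqslant2^{1-n}$, the positive operator
\begin{equation*}
    \rho=|\re G|+\sum_{n=1}^\infty|\re(G_n-G)|
\end{equation*}
is of trace class, and $\re G_n\leqslant\rho$ for every $n$.
Write $\rho=\sum_{k\geqslant1}\langle\,\cdot\,,\xi_k\rangle\xi_k$ with $(\xi_k)_k\in\mathscr H$, and put $\zeta_n=(V_n^*\xi_k)_k\in\mathscr H$.
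For $x\in\mathcal M'$, apply \eqref{equ trace} to $x^*x$ and take real parts.
This gives
\begin{equation*}
    \|x\Omega\|^2=\Tr\bigl((\re G_n)V_nx^*xV_n^*\bigr)
    \leqslant\Tr(\rho V_nx^*xV_n^*)=\|\widehat x\zeta_n\|^2,
\end{equation*}
which is \eqref{equ intro}.
Hence there is a contraction $C_n\colon\mathscr H\to\mathcal H$ that satisfies
\begin{equation*}
    C_n\widehat x\zeta_n=x\Omega\qquad(x\in\mathcal M')
\end{equation*}
and vanishes on $\{\widehat x\zeta_n\colon x\in\mathcal M'\}^\perp$.
We have $C_n\widehat x=xC_n$ for $x\in\mathcal M'$, so the entries $C_{n,k}$ of the row $C_n$ belong to $\mathcal M$.
Therefore
\begin{equation*}
    Y_{n,k}=V_nJC_{n,k}J
\end{equation*}
is a contractive intertwiner for the $n$-th family, and $Y_{n,k}\Omega=V_nC_{n,k}^*\Omega$.
Consequently,
\begin{equation*}
    \sum_k\|Y_{n,k}\Omega\|^2=\|C_n^*\Omega\|^2\leqslant1,
    \qquad
    \sum_k\langle\xi_k,Y_{n,k}\Omega\rangle=\langle\zeta_n,C_n^*\Omega\rangle=1.
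\end{equation*}

Fix a free ultrafilter $\alpha$ on $\mathbb N$, and let $Y_k=\lim_{n\to\alpha}Y_{n,k}$ in the weak-operator topology.
Since $K_{j,n}\to K_j$ in norm, each $Y_k$ is an intertwiner for $\{K_j\}_{j\in\Lambda}$.
The vectors $(Y_{n,k}\Omega)_k$ lie in the unit ball of $\mathscr H$, so they converge weakly along $\alpha$ to $(Y_k\Omega)_k$.
Pairing with the fixed vector $(\xi_k)_k$ gives
\begin{equation}\label{equ normalization}
    \sum_k\langle\xi_k,Y_k\Omega\rangle=1.
\end{equation}
Hence some $Y_k$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Combine Propositions~\ref{prop reduction} and~\ref{prop intertwiner}.
\end{proof}

The application to irreducible operators follows as in \cite[Corollary~4.5]{MSW-26}.

\begin{corollary}\label{cor irreducible}
For $\Lambda=\{1,2\}$, no trace-class perturbation of $s_1+\mathbf is_2$ is irreducible.
\end{corollary}

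\begin{proof}
Apply Theorem~\ref{thm main} to the real and imaginary parts of the perturbation.
The von Neumann algebra generated by the perturbed operator has a type $\mathrm{II}_1$ summand, so it is not $\mathcal B(\mathcal H)$.
\end{proof}

\section{The lower bound for the Murray--von Neumann dimension}
\label{sec dimension}

The limiting argument of \cite[Lemma~4.4]{MSW-26} proves more than Theorem~\ref{thm main} requires: it shows that a full copy of $\{s_j\}$ survives the perturbation.
We check that the shorter argument gives this too.

\begin{proposition}\label{prop dimension}
In the setting of Theorem~\ref{thm main}, there is an isometric intertwiner, and $\dim_{\mathcal P}(z_{\mathcal P}\mathcal H)\geqslant1$.
\end{proposition}

\begin{proof}
We use the notation from the proof of Proposition~\ref{prop intertwiner}.
Let $\Omega_k\in\mathscr H$ be the vacuum vector in the $k$-th summand.
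The commutant $\mathfrak A$ of the diagonal action of $\mathcal M$ on $\mathscr H$ is a factor with trace $\mathcal T'(X)=\sum_k\langle X\Omega_k,\Omega_k\rangle$.
The rows $W_n=(Y_{n,k})_k=V_nJC_n\widehat J$ are contractions.
Their weak-operator limit $W=(Y_k)_k$ along $\alpha$ satisfies $S_jW=W\widehat s_j$, so the support $P$ of $W^*W$ lies in $\mathfrak A$.

Let $E_n$ be the projection onto the closure of $\{\widehat x\zeta_n\colon x\in\mathcal M'\}$.
For $x\in\mathcal M'$,
\begin{equation*}
    \langle\widehat x\zeta_n,C_n^*JV_n^*\xi_k\rangle
    =\langle x\Omega,JV_n^*\xi_k\rangle
    =\langle V_n^*\xi_k,x^*\Omega\rangle
    =\langle\widehat x\zeta_n,\Omega_k\rangle.
\end{equation*}
Since $E_nC_n^*=C_n^*$, this gives $C_n^*JV_n^*\xi_k=E_n\Omega_k$, that is, $W_n^*\xi_k=\widehat JE_n\widehat J\Omega_k$.
The projections $\widehat JE_n\widehat J$ belong to $\mathfrak A$.
Their limit $E\in\mathfrak A$ along $\alpha$ satisfies $0\leqslant E\leqslant I$ and $E\Omega_k=W^*\xi_k$.
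Thus $(I-P)E$ annihilates every $\Omega_k$.
These vectors form a separating set for $\mathfrak A$, so $E\leqslant P$.
By \eqref{equ normalization},
\begin{equation*}
    \mathcal T'(P)\geqslant\mathcal T'(E)=\sum_k\langle\xi_k,Y_k\Omega\rangle=1.
\end{equation*}
Hence $P\mathscr H$ contains a copy of the $\mathcal M$-module $\mathcal H$.
Restricting the polar part of $W$ to this copy gives an isometric intertwiner $V$.
The normal homomorphisms $X\mapsto V^*XV$ and $X\mapsto\theta(z_{\mathcal P}X)$ agree on the generators of $\mathcal N$, so $V^*z_{\mathcal P}V=I$.
Therefore $V\mathcal H$ is a submodule of $z_{\mathcal P}\mathcal H$ of dimension $1$.
\end{proof}

\end{document}
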